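\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mg}{m_{\tilde g}}

\title{The exact reach of meson mixing in the high-scale MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine how large the gluino contribution to neutral-meson mixing can be if no coloured superpartner is lighter than $M$. For arbitrary squark mass matrices, and to all orders in left- and right-handed mass insertions, we prove that the one-loop amplitude fills a disc. We compute its radius as a function of the allowed flavour violation and identify the extremal spectra. We also bound the wino and bino boxes for all masses and phases. A $10\%$ shift of $\epsilon_K$ is possible up to $M\simeq 11$~PeV for generic soft terms, and up to $2.1$~PeV with a Froggatt-Nielsen texture, but not beyond. The corresponding limits for a benchmark signal in $D$--$\bar D$ mixing are $1.7$~PeV and $320$~TeV. With a chiral $U(2)$ symmetry, a sum rule ties $D$ mixing to $\epsilon_K$ and excludes that signal.
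\end{abstract}

\section{Introduction}

The Minimal Supersymmetric Standard Model (MSSM) keeps much of its appeal when the superpartners are too heavy for the LHC. It must then be tested indirectly, and it matters how far each low-energy observable can see.

Isidori and Trifinopoulos~\cite{IT} studied this question in four frameworks for the soft terms: Minimal Flavour Violation (MFV), a chiral $U(2)$ symmetry, a Froggatt-Nielsen (FN) symmetry and disoriented $A$ terms. They fitted hypothetical $3\sigma$ deviations numerically, in the mass-insertion approximation. The highest scales came from meson mixing: about $10$~TeV for $U(2)$, about $300$~TeV for $D$ mixing in the FN case, and a larger, undetermined scale for $\epsilon_K$. For generic soft terms, Altmannshofer, Harnik and Zupan~\cite{AHZ} found a PeV reach with insertions fixed to $0.3$. The one-loop amplitudes are well known~\cite{HKT,GGMS,ABG}. Their degenerate and hierarchical limits were compared in~\cite{GNR}, and other heavy or non-degenerate spectra were studied in~\cite{CD,KV}.

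These analyses evaluate the amplitude on chosen or scanned spectra. They can show that a scale is accessible, but not that a higher one is inaccessible. Three questions remain. i)~What is the largest amplitude over all spectra with a given amount of flavour violation? ii)~Which spectra produce it? iii)~Below what mass must a coloured superpartner lie if a deviation is observed?

We answer these questions for the four $\Delta F=2$ observables of~\cite{IT}. The main result is an optimal bound on the gluino amplitude, with all its chirality structures, valid for any number of generations. For unrestricted soft terms it reads
\begin{equation}
|M_{12}^{\tilde g}|\le \frac{\alpha_s^2}{24M^2}\,\big(\Q_1+3\Q_4-\Q_5\big)~,
\label{eq:universal}
\end{equation}
where the $\Q_n$ are hadronic matrix elements. The general form covers all four frameworks. We have not found these bounds in the literature. The $\Delta F=1$ observables, whose reach in~\cite{IT} is well below $50$~TeV, are not treated here.

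\section{Flavour structure of the squark masses}

\subsection{Generalities}

Consider a transition between flavours $i\neq j$, in the mass basis of the external quarks. At order $1/M^2$ left--right squark mixing drops out. The gaugino boxes then depend on two Hermitian matrices: $m_L^2=m^2_{\tilde Q}$, and $m_R^2=m^2_{\tilde D}$ or $m^2_{\tilde U}$.

For either matrix, let $P(s)$ be the projector on the eigenvectors with eigenvalue at most $s$, and set $g(s)=P(s)_{ij}$. From $P^2=P$ we have $|g|^2\le P_{ii}(1-P_{ii})\le 1/4$. The spectral theorem gives
\begin{equation}
(m^2)_{ij}=-\int g(s)\,ds~,\qquad
R(t)\equiv\big[(t+m^2)^{-1}\big]_{ij}=\int\frac{g(s)\,ds}{(t+s)^2}~.
\label{eq:spectral}
\end{equation}
We define $\C(\theta,\delta)$, for $0<\theta\le1/2$ and $0\le\delta\le\infty$, as the set of matrices obeying
\begin{equation}
m^2\ge M^2~,\qquad |g(s)|\le\theta~,\qquad \int|g(s)|\,ds\le\delta M^2~.
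\label{eq:class}
\end{equation}
Thus $\theta$ limits the mixing angles and $\delta$ limits the mass insertion. For two flavours the last integral is exactly $|(m^2)_{ij}|$. For three flavours, with ordered eigenvalues $m_k^2$ and mixing matrix $W$, it is
\begin{equation}
(m_2^2-m_1^2)\,|W_{i1}W_{j1}|+(m_3^2-m_2^2)\,|W_{i3}W_{j3}|~.
\end{equation}
This is the familiar product of splitting and mixing~\cite{NS}, with the two terms added in modulus. Generic soft terms correspond to $\C(1/2,\infty)$, which contains every matrix with $m^2\ge M^2$.

\subsection{Minimal Flavour Violation and $U(2)$}

In these two frameworks, as implemented in~\cite{IT}, $m_R^2$ is diagonal and $m_L^2$ has two degenerate eigenvalues. In the down basis the third eigenvector is
\begin{equation}
n=N\,(\xi V_{td}^*,\ \xi V_{ts}^*,\ V_{tb}^*)~,
\label{eq:n}
\end{equation}
where $N$ normalises it. MFV has $\xi=1$. In the $U(2)$ case $\xi$ is complex, and we allow $|\xi|\le4$. Hence $m_L^2\in\C(|n_in_j|,\infty)$ and $\delta_R=0$.

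\subsection{$U(1)$ Froggatt-Nielsen}

We take the charges of~\cite{IT}: $(3,2,0)$ for $Q$ and $u^c$, and $(1,0,0)$ for $d^c$. We leave the mixing angles free, $\theta=1/2$, and set $\delta=\epsilon^{|q_i-q_j|}$ with $\epsilon=0.225$. This gives
\begin{equation}
(\delta_L,\delta_R)=(\epsilon,\epsilon)\ \ \text{for } K \text{ and } D~,\qquad
(\epsilon^3,\epsilon)\ \ \text{for } B_d~,\qquad
(\epsilon^2,1)\ \ \text{for } B_s~.
\label{eq:FN}
\end{equation}
Other $\mathcal O(1)$ coefficients just change the values of $\delta$. Section~\ref{sec:ext} gives a version of the bound stated directly in terms of Lagrangian entries.

\subsection{Disoriented $A$ terms}

Here the soft masses are universal, so $\delta_L=\delta_R=0$. The gaugino boxes vanish at order $1/M^2$, as noted in~\cite{IT}.

\section{Flavour-changing observables}

We use the standard operators
\begin{equation}
Q_1=(\bar q_j\gamma_\mu P_Lq_i)^2~,\quad
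Q_4=(\bar q_j^\alpha P_Lq_i^\alpha)(\bar q_j^\beta P_Rq_i^\beta)~,\quad
Q_5=(\bar q_j^\alpha P_Lq_i^\beta)(\bar q_j^\beta P_Rq_i^\alpha)~,
\end{equation}
and the parity partner of $Q_1$. For a meson $H$ we write $\Q_n=\langle\bar H|Q_n|H\rangle/2m_H$, evaluated at the scale $M$.

At zero external momentum all four lines of a box carry the same Euclidean momentum, whose square we call $t$. Each squark line gives a factor $R(t)$. The known gluino amplitude~\cite{HKT,GGMS} therefore takes the form
\begin{equation}
M_{12}^{\tilde g}=\alpha_s^2\int_0^\infty\! dt\,\Big[w_1\,(R_L^2+R_R^2)-w_4\,R_LR_R\Big]~,
\label{eq:amp}
\end{equation}
with
\begin{equation}
w_1=\frac{\Q_1}{36}\,\frac{t\,(11t-4\mg^2)}{(t+\mg^2)^2}~,\qquad
w_4=\frac{t\,(a\,\mg^2+b\,t)}{(t+\mg^2)^2}~,\qquad
a=\frac{7\Q_4}{3}+\frac{\Q_5}{9}~,\quad b=\frac{\Q_4}{3}-\frac{5\Q_5}{9}~.
\label{eq:weights}
\end{equation}
To check the normalisation, expand $R$ to first order about a degenerate mass. Equation~(\ref{eq:amp}) then returns the combinations $24xf_6+66\tilde f_6$, $504xf_6-72\tilde f_6$ and $24xf_6+120\tilde f_6$ of~\cite{GGMS}, where
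\[
f_6=\int_0^\infty\!\frac{t\,dt}{(t+x)^2(t+1)^4}~,\qquad \tilde f_6=-\int_0^\infty\!\frac{t^2\,dt}{(t+x)^2(t+1)^4}~.
\]

\begin{table}[t]
\centering
\begin{tabular}{|c|c|ccc|c|}
\hline
meson & $\mu_0$ [GeV] & $\Q_1$ & $\Q_4$ & $\Q_5$ & benchmark [GeV]\\
\hline\hline
$K$~\cite{RBC} & 3 & 0.00211 & 0.0852 & 0.0218 & $|{\rm Im}\,M_{12}|=1.06\times10^{-18}$\\
$D$~\cite{FNAL} & 3 & 0.0216 & 0.0737 & 0.0278 & $|{\rm Im}\,M_{12}|=4.3\times10^{-17}$\\
$B_d$~\cite{HPQCD} & 4.18 & 0.0512 & 0.0909 & 0.0480 & $|M_{12}|=2.5\times10^{-14}$\\
$B_s$~\cite{HPQCD} & 4.18 & 0.0771 & 0.130 & 0.0692 & $|M_{12}|=8.0\times10^{-13}$\\
\hline
\end{tabular}
\caption{Lattice matrix elements at $\mu_0$ (in GeV$^3$) and benchmark non-standard amplitudes. We use $f_K=155.7$~MeV, $f_{B_d}=190.0$~MeV, $f_{B_s}=230.3$~MeV and $(m_s+m_d)(3~{\rm GeV})=88.7$~MeV.}
\label{tab:inputs}
\end{table}

Table~\ref{tab:inputs} collects the inputs.
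\begin{itemize}
\item \emph{Benchmarks.} We keep the hypothetical deviations of~\cite{IT}: $+10\%$ in $|\epsilon_K|$, $-13\%$ in $\Delta M_d$ and $-12\%$ in $\Delta M_s$. For kaons we use $|\Delta\epsilon_K|=0.94\,|{\rm Im}\,M_{12}|/(\sqrt2\,\Delta M_K)$~\cite{BGI}. We read the charm entry of~\cite{IT} as $2|{\rm Im}\,M_{12}|/m_D=4.6\times10^{-17}$. Up to running effects, each mass limit scales as the inverse square root of its benchmark.

\item \emph{QCD evolution.} At leading order~\cite{BMZ},
\begin{equation}
\Q_1=z^{-2}\Q_1(\mu_0)~,\quad \Q_4=z^8\Q_4(\mu_0)~,\quad
\Q_5=\tfrac13\Q_4+z^{-1}\big[\Q_5(\mu_0)-\tfrac13\Q_4(\mu_0)\big]~.
\end{equation}
Here $z^8=k\,[0.1085/\alpha_s(M)]^{8/7}$, with $k=2.40$ for $\mu_0=3$~GeV and $k=2.14$ for $\mu_0=4.18$~GeV. We take $1/\alpha_s(M)=9.22+1.114\ln(M/163~{\rm GeV})$.

\item \emph{Signs.} In all four systems $\Q_5/\Q_4$ starts below $3/5$ and flows towards $1/3$. Therefore
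\begin{equation}
\Q_1>0~,\qquad 0\le b\le a~.
\label{eq:signs}
\end{equation}
The gluino bound needs no other hadronic information.

\item \emph{Scope.} Our bounds concern the one-loop gaugino boxes at order $1/M^2$, with couplings evaluated at $M$. Higgsino and charged-Higgs boxes, which are CKM-like~\cite{BBSS14}, are not included. Neither is the two-loop neutral-Higgs exchange that can compete at large $\tan\beta$~\cite{ABGPS}.
\end{itemize}

\section{Analytic bounds and discussion}

\subsection{The gluino bound}

Set $x=\mg^2/M^2$. For each chirality define
\begin{equation}
r(t)=\theta\left[\frac1{t+M^2}-\frac1{t+\rho M^2}\right]~,\qquad \rho=1+\frac\delta\theta~,
\end{equation}
and let
\begin{equation}
\A(x)=\alpha_s^2\int_0^\infty\! dt\,\Big[w_1\,(r_L^2+r_R^2)+w_4\,r_Lr_R\Big]~.
\label{eq:A}
\end{equation}

\medskip\noindent\textbf{Main result.} \emph{Assume (\ref{eq:signs}), and let $m_L^2$ and $m_R^2$ range over $\C(\theta_L,\delta_L)$ and $\C(\theta_R,\delta_R)$.}
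\begin{enumerate}
\item[a)] \emph{For each $x\le1$, the values of $M^{\tilde g}_{12}$ fill the disc $|M^{\tilde g}_{12}|\le\A(x)$. If a $\delta$ is infinite, the boundary is reached as a limit.}
\item[b)] \emph{For every $x\ge1$, $|M^{\tilde g}_{12}|\le\A(1)$.}
\end{enumerate}
\emph{In particular, $\A(1)$ is the least upper bound on the amplitude when no coloured superpartner is lighter than $M$.}

\medskip
The substitution $u=M^2/(t+M^2)$ gives an elementary form. With $p=\delta u/(1+\delta u/\theta)$,
\begin{equation}
\A(1)=\frac{\alpha_s^2}{M^2}\int_0^1\! du\,(1-u)\left\{\Q_1\frac{11-15u}{36}\,(p_L^2+p_R^2)+\big[au+b(1-u)\big]\,p_Lp_R\right\}.
\label{eq:A1}
\end{equation}
For $\delta_L=\delta_R=\infty$ we have $p=\theta$, and
\begin{align}
\A(1)&=\frac{\alpha_s^2}{M^2}\left[\frac{\theta_L^2+\theta_R^2}{12}\,\Q_1+\frac{\theta_L\theta_R}{6}\,(3\Q_4-\Q_5)\right],\label{eq:hier}\\
\A(0)&=\frac{\alpha_s^2}{M^2}\left[\frac{11(\theta_L^2+\theta_R^2)}{36}\,\Q_1+\frac{\theta_L\theta_R}{9}\,(3\Q_4-5\Q_5)\right].\label{eq:split}
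\end{align}
Setting $\theta_L=\theta_R=1/2$ in (\ref{eq:hier}) gives (\ref{eq:universal}).

\subsection{Proof}

We set $M=1$. The difficulty is that $w_1$ changes sign, so a pointwise bound on $R(t)$ cannot be optimal for the first term of (\ref{eq:amp}). We work with $g(s)$ instead, using two standard inequalities.

The first is the bathtub principle~\cite{LL}. Let $g_*$ equal $\theta$ on $[1,\rho)$ and zero elsewhere. For a matrix in $\C(\theta,\delta)$ and a non-increasing function $k(s)\ge0$,
\begin{equation}
\int|g|\,k\,ds\le\int g_*\,k\,ds~.
\label{eq:bath}
\end{equation}
Indeed $(g_*-|g|)\,(k-k(\rho))\ge0$ for all $s\ge1$, and $\int(g_*-|g|)\,ds\ge0$. The case $\delta=\infty$ is immediate.

The second is the sign-change rule~\cite{Karlin}. Suppose $f\le0$ for $t<t_0$ and $f\ge0$ for $t>t_0$. Then $f\,(\phi-\phi(t_0))$ has a fixed sign for monotone $\phi$, so
\begin{equation}
\int f\phi\ \ge\ \phi(t_0)\int f\quad(\phi\text{ non-decreasing})~,\qquad
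\int f\phi\ \le\ \phi(t_0)\int f\quad(\phi\text{ non-increasing})~.
\label{eq:sign}
\end{equation}

\begin{description}
\item[Mixed chirality.]
Apply (\ref{eq:bath}) with $k=(t+s)^{-2}$. This gives
\begin{equation}
|R(t)|\le r(t)\qquad\text{for all } t\ge0~.
\label{eq:point}
\end{equation}
Since $w_4\ge0$, the last term of (\ref{eq:amp}) is bounded by the last term of (\ref{eq:A}), for every $x$.

We now show that $\int w_4r_Lr_R\,dt$ does not increase with $x$ for $x\ge1$. The part proportional to $b$ decreases pointwise. The derivative of the part proportional to $a$ is
\begin{equation}
a\int_0^\infty\frac{t\,(t-x)}{(t+x)^5}\,\phi(t)\,dt~,\qquad \phi=(t+x)^2\,r_Lr_R~.
\end{equation}
Both $(t+1)\,r(t)$ and $(t+x)/(t+1)$ are non-increasing, hence so is $\phi$. Moreover $\int_0^\infty t(t-x)(t+x)^{-5}dt=0$. By (\ref{eq:sign}) the derivative is not positive.

\item[Equal chirality, $x\le1$.]
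Inserting (\ref{eq:spectral}), we find
\begin{equation}
\int w_1R^2\,dt=\frac{\Q_1}{36}\iint g(s)\,g(s')\,\kappa_x(s,s')\,ds\,ds'~,\qquad
\kappa_x=\int_0^\infty\Phi(t/x)\,h(t)\,dt~,
\label{eq:kernel}
\end{equation}
where
\[
\Phi(y)=\frac{y\,(11y-4)}{(1+y)^2}~,\qquad h(t)=\frac1{(t+s)^2(t+s')^2}~.
\]
The function $\Phi$ is bounded and changes sign once, from negative to positive. Beta integrals give
\begin{equation}
\int_0^\infty\frac{\Phi(t)\,dt}{(t+1)^4}=\frac{11}{30}-\frac4{20}=\frac16~,\qquad
\int_0^\infty\frac{\Phi(t)\,dt}{(t+1)^5}=\frac{11}{60}-\frac4{30}=\frac1{20}~.
\end{equation}
For $s,s'\ge1$, the functions $(t+1)^4h$ and $(t+1)^5h/(t+s)$ are positive and non-decreasing in $t$. Equation~(\ref{eq:sign}) therefore gives $\kappa_1>0$ and $\partial_s\kappa_1<0$, and likewise for $s'$.

The identity $\kappa_x(s,s')=x^{-3}\kappa_1(s/x,s'/x)$ extends both properties to $0<x<1$. They are obvious at $x=0$, where $w_1$ is a positive constant. Applying (\ref{eq:bath}) first in $s$ and then in $s'$ yields
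\begin{equation}
\Big|\int w_1R^2\,dt\Big|\le\frac{\Q_1}{36}\iint g_*(s)\,g_*(s')\,\kappa_x\,ds\,ds'=\int w_1r^2\,dt~.
\label{eq:LL}
\end{equation}

\item[Equal chirality, $x\ge1$.]
We claim that $|\kappa_x|\le\kappa_1$ for $s,s'\ge1$. Given this, (\ref{eq:LL}) holds with $x=1$ on its right-hand side.

For the lower bound, note that
\[
\Phi(y)+\frac4{15}=\frac{(13y-2)^2}{15(1+y)^2}\ge0~.
\]
Hence $\kappa_1+\kappa_x\ge\int(\Phi-\frac4{15})\,h\,dt$. The function $\Phi-\frac4{15}$ changes sign once, and its integral against $(t+1)^{-4}$ is $\frac16-\frac4{45}>0$. By (\ref{eq:sign}), $\kappa_1+\kappa_x>0$.

For the upper bound, differentiate:
\begin{equation}
\partial_x\kappa_x=-\int_0^\infty\frac{y\,(26y-4)}{(1+y)^3}\,h(xy)\,dy~.
\end{equation}
For $x_2>x_1$ the ratio $h(x_2y)/h(x_1y)$ is non-increasing in $y$. By (\ref{eq:sign}), if $\partial_x\kappa_x\ge0$ at $x_1$, the same holds at $x_2$. So $\kappa_x$ cannot decrease after it has stopped decreasing. It also tends to zero as $x\to\infty$, by dominated convergence. Therefore $\kappa_x\le\max(\kappa_1,0)=\kappa_1$.

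\item[Saturation.]
The three steps above prove the inequalities in a) and b). To saturate them, mix only the flavours $i$ and $j$ in each sector. Take eigenvalues $1$ and $\rho$, and an angle $\vartheta$ with $\sin\vartheta\cos\vartheta=\theta$. Then $g$ equals $g_*$ times a free phase.

Choose $R_L=e^{i\varphi}r_L$ and $R_R=-e^{i\varphi}r_R$. The three terms of (\ref{eq:amp}) align, and $M_{12}^{\tilde g}=e^{2i\varphi}\A(x)$. Reducing the two angles continuously fills the disc. For $\delta=\infty$, let $\rho\to\infty$. This completes the proof.
\end{description}

\subsection{Extensions}
\label{sec:ext}

\begin{description}
\item[Lagrangian entries.]
Equation~(\ref{eq:point}), with $\theta=1/2$, also holds if we only assume
\begin{equation}
m^2\ge M^2~,\qquad \sum_{k\ne i}|(m^2)_{ki}|^2\le\delta^2M^4~.
\label{eq:row}
\end{equation}
To see this, set $M=1$ and obtain $m'^2$ from $m^2$ by reversing the sign of flavour $i$. Then $m'^2\ge1$ and $\|m'^2-m^2\|\le2\delta$. Operator monotonicity of the inverse~\cite{Bhatia} gives
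\[
\frac1{t+m^2}-\frac1{t+m'^2}\le\frac1{t+m^2}-\frac1{t+m^2+2\delta}\le\frac{2\delta}{(t+1)(t+1+2\delta)}=2r(t)~.
\]
The same holds with $m^2$ and $m'^2$ exchanged, so the left-hand side has norm at most $2r$. Its $ij$ entry is $2R$.

The optimal mixed-chirality bound thus holds under (\ref{eq:row}) as well. The equal-chirality terms are then bounded by $\int|w_1|r^2dt$. They are below the per-cent level for $K$ and $D$ in the FN case.

\item[Normalisation of $\delta$.]
One may prefer to normalise each insertion to the lightest eigenvalue $\sigma M^2$ of its own matrix, with $\sigma\ge1$. If the two sectors have the same $(\theta,\delta)$, the mixed-chirality bound is unchanged. In that case $|R(t)|\le r(t/\sigma)/\sigma$, and
\[
\int w_4(t)\,\frac{r(t/\sigma)^2}{\sigma^2}\,dt=\int\frac{w_4(\sigma\tau)}{\sigma\tau}\,\tau\,r(\tau)^2\,d\tau~.
\]
This is largest at $\sigma=1$, because (\ref{eq:signs}) makes $w_4(t)/t$ non-increasing. The Cauchy--Schwarz inequality covers $\sigma_L\ne\sigma_R$.

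\item[Winos and binos.]
These enter through the same diagrams, with different group factors (see~\cite{ABG} for the complete coefficients). For gaugino masses $M_A$, $A=1,2,3$, define
\[
e_A=\frac{t}{t+|M_A|^2}~,\qquad f_A=\frac{\sqrt t\,M_A}{t+|M_A|^2}~,\qquad E_{AB}=\tfrac12e_Ae_B-{\rm Re}\,(f_Af_B^*)~.
\]
We have $|f_A|^2=e_A(1-e_A)$. With $y=\sqrt{e_Ae_B}$, the Cauchy--Schwarz inequality gives $|E_{AB}|\le y^2/2+y(1-y)\le1/2$.

The two quarks annihilated by $Q_1$ form a colour sextet and an isotriplet. On such a symmetric $SU(N)$ state,
\[
T^a\otimes T^a=\tau\equiv\frac{N-1}{2N}~,\qquad T^aT^b\otimes T^bT^a=\tau^2+\frac N2\tau~.
\]
The full coefficient of $\Q_1R_L^2$ is therefore
\begin{equation}
\sum_{A,B}c_Ac_BE_{AB}+\frac{\alpha_s^2}4e_3^2+\frac{\alpha_2^2}8e_2^2~,\qquad
(c_1,c_2,c_3)=\Big(\frac{\alpha_Y}{36},\frac{\alpha_2}4,\frac{\alpha_s}3\Big)~.
\label{eq:EWLL}
\end{equation}
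Its pure gluino part reproduces (\ref{eq:weights}). For $R_R^2$, drop the wino and replace $c_1$ by $c_R=\alpha_YY_q^2$, where $Y_q$ is the singlet hypercharge. The bino adds to the coefficient of $R_LR_R$ the term
\[
\tfrac43\,\alpha_s\,c_{LR}\,E_{13}\,(3\Q_4-\Q_5)+4c_{LR}^2E_{11}\Q_5~,\qquad c_{LR}=\alpha_YY_q/6~.
\]
Combining these with (\ref{eq:point}), we obtain for all gaugino masses and phases
\begin{equation}
|M_{12}-M_{12}^{\tilde g}|\le\int_0^\infty\! dt\,\Big[\Q_1\,(\omega_Lr_L^2+\omega_Rr_R^2)+\omega_{LR}\,r_Lr_R\Big]~.
\label{eq:EW}
\end{equation}
Here, with $c_L=c_1+c_2$,
\begin{gather*}
\omega_L=c_3c_L+\tfrac12c_L^2+\tfrac18\alpha_2^2~,\qquad \omega_R=c_3c_R+\tfrac12c_R^2~,\\
\omega_{LR}=\tfrac23\alpha_s|c_{LR}|\,(3\Q_4-\Q_5)+2c_{LR}^2\Q_5~.
\end{gather*}
Since winos and binos can be decoupled, the largest total amplitude is at least $\A(1)$. It exceeds $\A(1)$ by at most the right-hand side of (\ref{eq:EW}). We use $\alpha_2=0.032$ and $\alpha_Y=0.012$ below.
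\end{description}

\subsection{Discussion}

We define $M_{\max}$ by equating $\A(1)$ to the benchmark amplitude. Gluino boxes can produce the benchmark if the lightest coloured superpartner lies below $M_{\max}$, and cannot if it lies above. For the FN values (\ref{eq:FN}), the integral (\ref{eq:A1}) gives
\begin{equation}
\frac{M^2\A(1)}{\alpha_s^2}=10^{-3}\times
\begin{cases}
0.361\,\Q_1+3.92\,\Q_4-0.466\,\Q_5 & (K,\,D)~,\\
0.181\,\Q_1+0.251\,\Q_4-0.0277\,\Q_5 & (B_d)~,\\
1.77\,\Q_1+2.72\,\Q_4-0.349\,\Q_5 & (B_s)~.
\end{cases}
\end{equation}
The results are shown in Table~\ref{tab:reach}. They follow from the formulae above, with no scan or fit.

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline
framework & $\epsilon_K$ & ${\rm Im}\,M_{12}^D$ & $\Delta M_d$ & $\Delta M_s$\\
\hline\hline
generic & 11 PeV & 1.7 PeV & 80 TeV & 18 TeV\\
$U(1)_{\rm FN}$ & 2.1 PeV & 320 TeV & 4.3 TeV & 3.0 TeV\\
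$U(2)$, $|\xi|\le4$ & 5 TeV & -- & -- & --\\
MFV, disoriented $A$ terms & -- & -- & -- & --\\
\hline
\end{tabular}
\caption{The largest mass $M_{\max}$ of the lightest coloured superpartner for which each benchmark can be produced. The first two rows use gluino boxes, the last two all gaugino boxes. A dash means that the benchmark cannot be produced for $M\ge1$~TeV. The $U(2)$ dashes assume that the gaugino boxes shift $\epsilon_K$ by less than $30\%$.}
\label{tab:reach}
\end{table}

In the first two rows, (\ref{eq:EW}) is at most about $12\%$ of $\A(1)$, so electroweak gauginos can raise $M_{\max}$ by at most $6\%$. The numerical values also carry lattice errors and higher-order QCD corrections, which we estimate at roughly $10\%$ in $M_{\max}$. Note that~\cite{IT} uses a different scale: a third-generation squark mass, with other states allowed to be lighter.

\begin{description}
\item[Generic soft terms.]
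As an example, at $M=11$~PeV we have $\alpha_s=0.0463$ and $z^8=6.34$. Equation~(\ref{eq:universal}) gives $M^2\A(1)=1.29\times10^{-4}~{\rm GeV}^3$ for kaons, which matches the benchmark. The extremal spectrum has one maximally mixed light squark of each chirality, degenerate with the gluino.

At equal mass and coupling, and for $\Q_5\simeq\Q_4/3$, this amplitude is $25$ times that of the light-gluino reference point of~\cite{AHZ}. If the gluino is kept light, (\ref{eq:split}) gives a factor of about $8$.

\item[\boldmath$U(1)_{\rm FN}$.]
The $\epsilon_K$ reach, left open in~\cite{IT}, is $2.1$~PeV. The charm limit is close to the numerical estimate of that paper. For these two observables the extremal squarks are maximally mixed, with squared masses $M^2$ and $1.45M^2$.

One may instead impose $|(m^2)_{ij}|\le\epsilon^{|q_i-q_j|}M^2$ entry by entry and use (\ref{eq:row}). The charm limit is then unchanged at the quoted precision. For kaons $\delta_R\le\sqrt2\,\epsilon$, which places the limit between $2.1$ and $2.4$~PeV.

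\item[Other mixing constraints.]
These do not lower the $K$ and $D$ entries of the first two rows. To saturate the charm bound, take $m^2_{\tilde D}$ universal. Only left-handed mixing then acts in the down sector. If the unmixed squark lies between the other two, $m_L^2\in\C(1/2,\delta_L)$ in every basis. The main result then keeps the other three gluino amplitudes below $3\%$ of their benchmarks. For kaons, take $m^2_{\tilde U}$ universal and argue in the same way. The $B$ entries are optimal for each amplitude separately, and further constraints could lower them.

\item[MFV vs.\ \boldmath$U(2)$.]
CKM unitarity turns (\ref{eq:n}) into $(Vn)_{u,c}=N(1-\xi)V_{ub,cb}V_{tb}^*$ in the up basis. We set $|V_{tb}|=1$ and write the coefficients of $Q_1$ as $(V_{td}^*V_{ts})^2C_K$, $(V_{tq}^*)^2C_B$ and $(V_{ub}V_{cb}^*)^2C_D$. Then
\begin{equation}
C_K=N^4|\xi|^4F~,\qquad C_B=N^4\xi^2F~,\qquad C_D=N^4|1-\xi|^4F~,
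\end{equation}
with a single real loop function $F$. By (\ref{eq:hier}) and (\ref{eq:EW}),
\[
|F|\le F_{\max}=\frac{\alpha_s^2/12+\omega_L}{M^2}~.
\]
The relation between $C_K$ and $C_B$ is known~\cite{BIJLS}, and $D$ mixing under $U(2)$ was considered at the operator level in~\cite{BBSS12}. Eliminating $\xi$ and using $N\le1$, we find
\begin{equation}
C_D=C_K\Big|1\mp\sqrt{C_B/C_K}\Big|^4~,\qquad
|C_D|^{1/4}\le|C_K|^{1/4}+F_{\max}^{1/4}~,\qquad
|C_B|^2\le|C_K|\,F_{\max}~.
\label{eq:sumrule}
\end{equation}
Numerically we take $|V_{td}|=0.0086$, $|V_{ts}|=0.041$, $|{\rm Im}(V_{td}^*V_{ts})^2|=9.1\times10^{-8}$ and $|{\rm Im}(V_{ub}V_{cb}^*)^2|=1.8\times10^{-8}$.

For MFV, $C_D=0$, and the other amplitudes reach at most about $15\%$ of their benchmarks at $M=1$~TeV.

For $U(2)$ with $|\xi|=4$, the bound on $F$ limits the $\epsilon_K$ reach to $5.3$~TeV. By (\ref{eq:EWLL}), light winos and binos attain $4.9$~TeV. A gluino much lighter than the squarks multiplies the gluino term by $11/3$, which moves the squark mass towards the $10$~TeV quoted in~\cite{IT}.

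Finally, let the gaugino shift of $\epsilon_K$ be below $30\%$, that is $|{\rm Im}\,M_{12}^K|\le3.5\times10^{-18}$~GeV. For any $\xi$, (\ref{eq:sumrule}) gives
\[
|{\rm Im}\,M_{12}^D|\le3.2\times10^{-17}~{\rm GeV}\quad(M=1~{\rm TeV})~,\qquad
|{\rm Im}\,M_{12}^D|\le2.1\times10^{-17}~{\rm GeV}\quad(M=2~{\rm TeV})~.
\]
Both values lie below the benchmark. At $M=1$~TeV the $B_d$ and $B_s$ amplitudes are at most $1.5\times10^{-14}$ and $5.2\times10^{-13}$~GeV, again below their benchmarks. In~\cite{IT} the $U(2)$ effects in $D$ mixing were described as unrestricted by other observables. For a unitary squark mixing matrix, (\ref{eq:sumrule}) shows that $\epsilon_K$ does restrict them.
\end{description}

\section{Conclusions}

The reach of meson mixing in the high-scale MSSM has so far been estimated from selected spectra and numerical fits. We have solved the underlying optimisation problem for the one-loop gluino amplitude. Its range is a disc of radius (\ref{eq:A}), and the extremum is always realised by mixing just two flavours. Winos and binos are controlled by (\ref{eq:EW}) for all masses and phases.

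The bound turns a deviation into an upper limit on the spectrum. If gaugino boxes shift $\epsilon_K$ by $10\%$, some coloured superpartner must lie below about $11$~PeV, whatever the flavour structure. The limit falls to about $2$~PeV for the FN texture and $5$~TeV for $U(2)$ with $|\xi|\le4$. A charm signal of the benchmark size would rule out the gaugino boxes of MFV, $U(2)$ and disoriented $A$ terms as its origin, for $M\ge1$~TeV.

Optimal bounds of the same kind for $K\to\pi\nu\bar\nu$ and $\epsilon_K'/\epsilon_K$ would need the trilinear couplings and the vacuum-stability conditions, and are outside the scope of this work.

\end{document}
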